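\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\title{The Bjorken sum rule with analytic continuation\\ and optimal recovery techniques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Determinations of the Bjorken sum rule use a model for $g_1$ below the smallest measured value
$x_0$ of $x$, and the error attached to this model comes with no guarantee. In this work the model
is replaced by a bound on the analytic continuation of $g_1$ in $\ln x$, which allows for arbitrary
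superpositions of Regge poles and cuts and is compatible with perturbative evolution. Under this
hypothesis the extrapolation problem is solved exactly. For any finite set of error bars we find the
exact range of the unmeasured part of the sum. For a uniform error band we find in closed form the
smallest worst-case error that any method can reach, and a linear sum rule, involving only
$x\ge x_0$, which reaches it. This error vanishes together with the experimental one, but more
slowly than any power of it. We show how the sum rule combines with Monte Carlo replicas to give
intervals for $g_A$ and $\alpha_s$ with guaranteed coverage. No new fit to data is presented.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Most predictions of QCD for polarized Deep Inelastic Scattering (DIS) involve parton distributions
which have to be fitted to data. The Bjorken sum rule \cite{Bj} is an exception: at large $Q^2$ the
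first moment of $g_1^p-g_1^n$ is fixed by the axial coupling $g_A$ and the strong coupling
$\alpha_s$ alone. The moment extends down to $x=0$, however, while every experiment stops at some
$x_0>0$. The error on the sum rule therefore contains the error on a function in a region where it
has not been measured.

Del Debbio, Guffanti and Piccione \cite{DGP} used Monte Carlo replicas and neural networks to avoid
the choice of a functional form in the data region. They obtained $g_A=1.04\pm0.13$ and
$\alpha_s(M_Z^2)=0.126^{+0.006}_{-0.014}$. At small $x$ they had to return to a fixed form, a single
power $Ax^b$ matched to the fit at one point, with $b$ varied between $-0.1$ and $0.5$.

Later work has improved the data and the fits, but this step is still a model. The COMPASS result
$g_A=1.29\pm0.05\pm0.10$ \cite{COMPASS} takes the small-$x$ part from a QCD fit. A Regge
parametrization is used at Jefferson Lab \cite{Deur}, and is foreseen for the determination of
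$\alpha_s$ at the Electron-Ion Collider (EIC) \cite{EIC}. The generalized truncated moments of
Ref.~\cite{KMTK} estimate the missing part from the behaviour near $x_0$, with an accuracy tested on
model functions. If the small-$x$ behaviour is left free, it dominates the uncertainty and the
extraction of $\alpha_s$ is not competitive \cite{NNPDFpol}. If it is restricted by preprocessing
exponents, the extrapolation depends on their choice, as recent closure tests for the unpolarized
triplet confirm \cite{EKU}. As far as we know, none of these treatments has a proven error bound,
and it is not known how small such a bound could be.

The aim of this work is to settle both questions under one explicit hypothesis, namely that
$x^{\alpha_0}(g_1^p-g_1^n)$ is analytic and bounded in a sector of the complex $\ln x$ plane. We
obtain the exact range of the small-$x$ contribution allowed by any set of error bars,
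Eq.~(\ref{eq:range}). We then construct a sum rule on the measured region, Eq.~(\ref{eq:rule}), and
compute its worst-case error, Eq.~(\ref{eq:E}). No other procedure, whether based on a functional
form, on truncated moments or on neural networks, can guarantee a smaller one. These results improve
the method of extraction. We have not refitted the data, and we do not quote new values of the
couplings.

The tools come from classical function theory. Analytic extrapolation with a bound as stabilizer was
introduced in particle physics long ago \cite{Ciulli}. The Schur algorithm is used to bound spectral
functions in lattice QCD \cite{BJO}, where noisy data have been treated by convex optimization
\cite{Abbott}. Our alternation argument is of Chebyshev--Markov type \cite{KN}. The idea of
certifying an extremal Blaschke product by a residue identity, and the use of elliptic functions for
a strip, belong to the theory of optimal recovery \cite{OS,Osipenko}. The closest result on the rate
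is that of Brown and Grabovsky \cite{BG}, who found the power law for the extrapolation of a
completely monotone function to a single point; their exponent appears in Eq.~(\ref{eq:J}). What we
add is the formulation for the Bjorken sum and its exact solution at finite experimental error.

Section~\ref{sec:data} specifies the experimental input, and Section~\ref{sec:approach} the
hypothesis and the interpolating functions. Section~\ref{sec:pheno} recalls the sum rule and examines
the usual matching. The results are derived in Section~\ref{sec:res}.

\section{Experimental data}
\label{sec:data}

We work at fixed $Q^2$ and write $g(x)=g_1^p(x,Q^2)-g_1^n(x,Q^2)$. The Bjorken sum is split as
\begin{equation}
\Gamma=\int_{x_0}^1dx\,g(x)+T\,,\qquad T=\int_0^{x_0}dx\,g(x)\,.
\end{equation}
Typical values of $x_0$ are $10^{-2}$ for the data region of Ref.~\cite{DGP}, $4\cdot10^{-3}$ for
COMPASS, and $6\cdot10^{-4}$ for the EIC \cite{EIC}. We assume that the data have been brought to a
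common scale, and that the uncertainty of this step is included in the errors. Evolution at a given
$x$ involves only larger values of $x$ \cite{FM}, so it does not extend the measured range.

The extrapolation uses the data in a window $x_0\le x<x_R$. We describe them in one of two ways. The
first is a finite set of error bars, with arbitrary positions and sizes,
\begin{equation}
g_i^-\le g(x^{(i)})\le g_i^+\,,\qquad i=1,\dots,N_{\rm dat}\,.
\label{eq:bars}
\end{equation}
The second is an interpolation $\hat g$, for instance the average over an ensemble of neural
networks, with an error band
\begin{equation}
|\hat g(x)-g(x)|\le\epsilon\,x^{-\alpha_0}\,,\qquad x_0\le x<x_R\,.
\label{eq:band}
\end{equation}
The parameters $x_R$ and $\alpha_0$ are defined in the next section. Gaussian errors are discussed in
Section~\ref{sec:stat}.

Some hypothesis on the small-$x$ region cannot be avoided. A function supported below $x_0$ can be
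added to $g$ without changing any measurement. Positivity only bounds it by the unpolarized structure
functions $F_1$, whose first moments diverge, so $T$ can take any value.

\section{The analytic approach}
\label{sec:approach}

\subsection{Regge behaviour as an analyticity condition}

We fix $x_0<x_R<1$, an intercept $0<\alpha_0<1$, an angle $0<\varphi\le\pi/2$ and a constant $M>0$,
and set
\begin{equation}
y=\ln\frac{x_R}{x}\,,\qquad h(y)=x^{\alpha_0}g(x)\,.
\end{equation}
Our hypothesis is that
\begin{equation}
h\ \text{extends analytically to the sector}\ |\arg y|<\varphi,\ \text{where it satisfies}\ |h(y)|\le M\,.
\label{eq:hyp}
\end{equation}
We call $\cR$ the class of real functions $g$ with this property. Nothing is assumed for $x\ge x_R$.
Below $x_0$ the condition is much weaker than a single power. It is also required in the window
$x_0\le x<x_R$, where it can be compared with data.

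Any superposition of Regge poles and cuts on the real axis,
\begin{equation}
g(x)=\int_{\alpha\le\alpha_0}d\mu(\alpha)\,(x/x_R)^{-\alpha}\,,\qquad x\le x_R\,,
\label{eq:regge}
\end{equation}
belongs to $\cR$ with $\varphi=\pi/2$ and $M=x_R^{\alpha_0}\int|d\mu|$. Thus $M$ limits the
cancellations among Regge terms. If all residues have the same sign, $M=x_R^{\alpha_0}|g(x_R)|$ is a
measured quantity.

More generally, let $\varphi<\pi/2$. Suppose that $G(N)=\int_0^1dx\,x^{N-1}g(x)$ is analytic, and
bounded by a power of $|N|$, in the closed region $|\arg(N-\alpha_0)|\le\pi/2+\varphi$. The contour of
the inverse Mellin transform can then be moved to the boundary $\mathcal C$ of this region:
\begin{equation}
h(y)=\frac1{2\pi i}\int_{\mathcal C}dN\,x_R^{\alpha_0-N}\,e^{(N-\alpha_0)y}\,G(N)\,.
\end{equation}
(If $G$ does not decrease fast enough, divide it by a power of $N+1$, move the contour, and restore
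the factor by differentiating in $\ln x$.) On $\mathcal C$ we have $\re[(N-\alpha_0)y]\le0$ throughout
the sector. Hence (\ref{eq:hyp}) holds for every $x_R<1$, with
\begin{equation}
M=\frac1\pi\int_0^\infty dr\,x_R^{\,r\sin\varphi}\,
\bigl|G(\alpha_0+re^{i(\pi/2+\varphi)})\bigr|<\infty\,.
\label{eq:M}
\end{equation}

This condition on $G$ is the one used by Mellin-space evolution codes \cite{Vogt}. It holds for finite
sums of terms $x^a(1-x)^b\ln^nx$ with $a>-\alpha_0$ and $b\ge0$. It is also stable under fixed-order
massless evolution. The known non-singlet anomalous dimensions and coefficient functions are singular
only at $N=0,-1,-2,\dots$. Away from the negative axis the former grow like $\ln N$ and the latter like
powers of $\ln N$ \cite{Vogt,Bluemlein}. Evolution and coefficient functions therefore multiply $G$ by
an analytic factor of at most power growth. If the condition holds for the triplet distribution at one
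scale, it holds for the leading-twist structure function at all scales, with the same $\alpha_0$ and
$\varphi$ and a scale-dependent $M$.

A term $r(x)$ which violates (\ref{eq:hyp}) can be allowed for if its size is bounded: one adds $|r|$
to the experimental errors, and $\int_0^{x_0}dx\,|r|$ to the final error on $T$.

\subsection{Blaschke products as extremal interpolants}
\label{sec:schur}

We define
\begin{equation}
L=\ln\frac{x_R}{x_0}\,,\qquad\kappa=\frac{2\varphi}\pi\,,\qquad\delta=1-\alpha_0\,,\qquad
\zeta=\Bigl(\frac yL\Bigr)^{1/\kappa},\qquad s(\zeta)=\frac{h(y)}M\,.
\end{equation}
The sector becomes the half-plane $\re\zeta>0$. The data lie in $0<\zeta\le1$, and the unmeasured
region is $\zeta>1$. The class $\cR$ corresponds to the set $\cS$ of functions which are analytic in
the half-plane, bounded by one, and real on the positive axis. In these variables
\begin{equation}
T[s]=M\int_0^{x_0}dx\,x^{-\alpha_0}\,s(\zeta(x))\,.
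\end{equation}

For $t>0$ let $p_t(\zeta)=(\zeta-t)/(\zeta+t)$. Given distinct points $t_1,\dots,t_m>0$ and $s_0=s$,
the Schur algorithm is the recursion
\begin{equation}
\gamma_r=s_{r-1}(t_r)\,,\qquad
s_{r-1}=\frac{\gamma_r+p_{t_r}s_r}{1+\gamma_r\,p_{t_r}s_r}\,,\qquad r=1,\dots,m\,.
\label{eq:schur}
\end{equation}
By the Schwarz lemma, either $s_{r-1}\equiv\pm1$ and the recursion stops, or $|\gamma_r|<1$ and
$s_r\in\cS$. Conversely, any $\gamma_r\in(-1,1)$ and any $s_m\in\cS$ give a function $s\in\cS$. The
$\gamma_r$ are computed from the values $s(t_1),\dots,s(t_m)$ alone.

By a Blaschke product of degree $d$ we mean a rational function in $\cS$ which has modulus one on the
imaginary axis and $d$ zeros in the half-plane. We shall use three facts.
\begin{itemize}
\item[(a)] At fixed $\gamma_r$ and real $\zeta$, increasing $s_m(\zeta)$ changes $s(\zeta)$ strictly in
the direction given by the sign of $\prod_r(\zeta-t_r)$. This follows step by step from
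Eq.~(\ref{eq:schur}).
\item[(b)] $s_{r-1}$ is a Blaschke product of degree $d\ge1$ if and only if $s_r$ is one of degree
$d-1$. The two have the same value, $+1$ or $-1$, at infinity, since $p_t(\infty)=1$.
\item[(c)] If $U$ is a Blaschke product of degree $d$ and $\sup|s|<1$, then $U-s$ has exactly $d$ zeros
in the half-plane, by Rouch\'e's theorem.
\end{itemize}
Given $m$ points and $m$ values for which all $|\gamma_r|<1$, we call \emph{upper interpolant} the
function $U$ obtained by setting $s_m\equiv1$. By (b) it is the unique Blaschke product of degree $m$
which takes these values and has $U(\infty)=1$. For $m=0$ it is $U\equiv1$.

\section{Phenomenology}
\label{sec:pheno}

In the $\overline{\rm MS}$ scheme with three light flavours the sum rule reads \cite{BCK}
\begin{equation}
\Gamma=\frac{g_A}6\,C(\alpha_s)+P\,,\qquad
C=1-\frac{\alpha_s}\pi-3.58\Bigl(\frac{\alpha_s}\pi\Bigr)^2-20.2\Bigl(\frac{\alpha_s}\pi\Bigr)^3
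-175.7\Bigl(\frac{\alpha_s}\pi\Bigr)^4,
\label{eq:bj}
\end{equation}
where $\alpha_s=\alpha_s(Q^2)$, and $P$ collects target mass, higher-twist and heavy quark
corrections.

If no data are used, the hypothesis gives
\begin{equation}
|T|\le E_0=M\,x_0^{\delta}/\delta\,,
\end{equation}
which plays the role of a 100\% uncertainty on the extrapolation. Matching a power $x^b$ at $x_0$
gives the estimate $x_0\,g(x_0)/(1+b)$. The two functions $s=\pm p_1$ both vanish at $x_0$, and they
have opposite values of $T$. Every estimate based on $g(x_0)$ alone therefore has a worst-case error
of at least
\begin{equation}
E_{\rm match}=M\int_0^{x_0}dx\,x^{-\alpha_0}\,\frac{\zeta(x)-1}{\zeta(x)+1}\,,
\label{eq:floor}
\end{equation}
even when $g(x_0)$ is known exactly. We shall see that this floor disappears when the whole window
is used.

\section{Results}
\label{sec:res}

We first determine the values of $T$ allowed by a given set of error bars. We then derive the optimal
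sum rule for an error band, study its statistical features, and apply it to the couplings.

\subsection{The exact range of the small-$x$ contribution}
\label{sec:range}

We regard the bars (\ref{eq:bars}) as constraints on $s$, and assume that some member of $\cS$ passes
strictly inside all of them. An \emph{alternating sequence} is a choice of $m\ge0$ data points
$\xi_1>\xi_2>\dots>\xi_m$ in the variable $\zeta$, to which we assign the upper end of the bar at
$\xi_1$, the lower end at $\xi_2$, and so on. We keep the sequences for which all $|\gamma_r|<1$.

The upper interpolant $U$ of each such sequence gives a bound $T\le T[U]$, and the best of these
finitely many bounds is attained:
\begin{equation}
T_+\equiv\max\bigl\{T:\ g\in\cR\ \text{satisfies (\ref{eq:bars})}\bigr\}
=\min_{\text{alternating sequences}}T[U]\,.
\label{eq:range}
\end{equation}
The minimum $T_-$ follows by changing the sign of $g$. By convexity, the allowed values of $T$ fill
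the interval $[T_-,T_+]$.

To prove the bound, let $\bar s$ pass strictly inside all bars. Multiplying it by a number slightly
below one, we can assume $\sup|\bar s|<1$. Let $s$ be any function allowed by the bars, and put
$\tilde s=(1-\eta)s+\eta\bar s$ with $0<\eta<1$. The difference $U-\tilde s$ is positive near
$+\infty$ and at $\xi_1$, negative at $\xi_2$, and so on. If it were negative at some $z>\xi_1$, it
would have at least $m+1$ real zeros, contrary to (c). Letting $\eta\to0$ we find $s(\zeta)\le
U(\zeta)$ for all $\zeta>1$, and so $T[s]\le T[U]$.

It remains to show that one of the functions $U$ is itself allowed by all bars. Fix $z>1$, and let
$s_*$ maximize $s(z)$ among the allowed functions; it exists by Montel's theorem. Label a data point
``high'' or ``low'' if $s_*$ touches the upper or the lower end of its bar, and label $z$ ``low''.
Reading the labels from $z$ downwards, let $m$ be the number of changes. Choose one point $t_r$ in each
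gap between consecutive labelled points where a change occurs, and apply Eq.~(\ref{eq:schur}) to
$s_*$.

Suppose that the recursion reaches a function $s_m\not\equiv1$. Then $s_m<1$ on the positive axis,
and we can increase it to $s_m+\eta(1-s_m)\in\cS$. By (a) this raises $s_*$ at all low points,
including $z$, and lowers it at all high points. For small $\eta$ all constraints are still satisfied,
which contradicts maximality. The recursion must therefore end in a constant $\pm1$ after $d\le m$
steps, with the value $+1$ if $d=m$. By (b), $s_*$ is a Blaschke product of degree $d$, and
$s_*(\infty)$ equals this constant.

There are $m$ data points labelled high, low, high, \dots\ in decreasing order. The difference
$s_*-\bar s$ changes sign $m-1$ times between them, and once more above them if $s_*(\infty)=-1$. For
$d<m$ the last possibility is excluded by (c). Hence $s_*(\infty)=1$ in all cases, and $s_*$ is the
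upper interpolant of the first $d$ of these points. This proves Eq.~(\ref{eq:range}).

\subsection{The optimal sum rule}
\label{sec:rule}

For the band (\ref{eq:band}), with $0<\epsilon<M$, the problem can be solved in closed form. Let
$k=\epsilon^2/M^2$ and $k'=\sqrt{1-k^2}$, let $K=K(k)$ and $K'=K(k')$ be the complete elliptic
integrals, and put
\begin{equation}
c=\frac{K'}\pi\,,\qquad\Delta=\frac{2K}c\,,\qquad\cos\theta(x)=\frac1{\zeta(x)}\quad(x<x_0)\,,
\end{equation}
with $0<\theta<\pi/2$. We introduce the nodes
\begin{equation}
x_j=x_R\exp\Bigl[-\frac L{(\cosh j\Delta)^{\kappa}}\Bigr]\,,\qquad j=0,1,2,\dots,
\end{equation}
which start at $x_0$ and increase towards $x_R$, and the positive functions
\begin{equation}
a_j(\theta)=\frac{\sn(c\theta,k')\,\cn(c\theta,k')}{c\,\dn^2(c\theta,k')}\;
\frac{\sin\theta\cos\theta}{\sinh^2j\Delta+\sin^2\theta}\,.
\label{eq:aj}
\end{equation}
The weights are $W_0=\int_0^{x_0}dx\,x^{-\alpha_0}a_0(\theta(x))$ and
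$W_j=2\int_0^{x_0}dx\,x^{-\alpha_0}a_j(\theta(x))$ for $j\ge1$. They decrease like $e^{-2j\Delta}$.

Our main result concerns the estimate
\begin{equation}
\hat T=\sum_{j=0}^\infty(-1)^j\,W_j\,x_j^{\alpha_0}\,\hat g(x_j)
\label{eq:rule}
\end{equation}
and the number
\begin{equation}
E(\epsilon)=\epsilon\int_0^{x_0}\frac{dx\;x^{-\alpha_0}}{\dn\bigl(c\,\theta(x),k'\bigr)}\,.
\label{eq:E}
\end{equation}
\emph{For every $g\in\cR$ and every $\hat g$ satisfying (\ref{eq:band}) one has
$|\hat T-T|\le E(\epsilon)$. For any other estimate computed from $\hat g$ on $x\ge x_0$, linear or
not, there are such $g$ and $\hat g$ for which the error is at least $E(\epsilon)$.}

For the derivation we set $\zeta=1/\cosh u$. This maps the strip $|\im u|<\pi/2$ onto the half-plane,
identifying $u$ with $-u$. The functions $s\in\cS$ correspond to the even functions
$H(u)=s(1/\cosh u)$ which are analytic in the strip, bounded by one, and real on the real axis. The
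data lie on the real axis, with $x_j$ at $u=\pm j\Delta$. An unmeasured point $x$ lies at
$u=i\theta(x)$. Consider
\begin{equation}
B(u)=\sqrt k\,\cd(cu,k)\,,\qquad
\beta(\theta)\equiv B(i\theta)=\frac{\sqrt k}{\dn(c\theta,k')}\,.
\end{equation}
As shown in Appendix~\ref{app:ell}, this even, periodic function has the following properties.
\begin{itemize}
\item[(i)] It is analytic in the closed strip, with $|B|<1$ inside and $|B|=1$ on the boundary.
\item[(ii)] On the real axis $|B|\le\sqrt k$, and $B(j\Delta)=(-1)^j\sqrt k$.
\item[(iii)] In the closed strip $B'$ vanishes only at $u=j\Delta$, where
$B''=-(-1)^j\sqrt k\,c^2k'^2$.
\end{itemize}

The lower bound follows at once. Take $H=\pm B$ below $x_R$, and $g=0$ above. By (i) both functions
are in $\cR$, and by (ii) both are compatible with $\hat g=0$. Their values of $T$ are
$\pm E(\epsilon)$, so any estimate misses one of them by at least $E(\epsilon)$.

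For the upper bound, suppose first that $H$ is analytic in the closed strip, and consider
\begin{equation}
I=\frac1{2\pi i}\oint\frac{H(u)\,du}{B'(u)\,\bigl(\sinh^2u+\sin^2\theta\bigr)}\,,
\end{equation}
taken counterclockwise along the boundary of the strip. The contour can be closed at
$\re u=\pm(n+\frac12)\Delta$ with $n\to\infty$, since $1/B'$ is bounded there by periodicity and the
last factor in the denominator grows exponentially. The poles are at $u=\pm i\theta$, where
$B'(\pm i\theta)=\mp i\beta'(\theta)$, and at $u=j\Delta$. Their residues give
\begin{equation}
I=\frac{H(i\theta)}{\beta'(\theta)\sin\theta\cos\theta}
-\sum_{j\in\mathbb Z}\frac{(-1)^jH(j\Delta)}{\sqrt k\,c^2k'^2\,(\sinh^2j\Delta+\sin^2\theta)}\,,
\label{eq:res}
\end{equation}
where $\beta'(\theta)=\sqrt k\,c\,k'^2\,(\sn\cn/\dn^2)(c\theta,k')>0$.

We now evaluate $I$ on the boundary, with arc length $\ell$ and $du=\pm d\ell$. By (i) and the
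Cauchy--Riemann equations, the phase of $B$ increases along the contour at the rate $|B'|$, which is
non-zero by (iii). Hence $du/B'=\overline B\,d\ell/(i|B'|)$. On the boundary we also have
$\sinh^2u=-\cosh^2(\re u)$. Multiplying Eq.~(\ref{eq:res}) by $\beta'\sin\theta\cos\theta$ we obtain
\begin{equation}
H(i\theta)-\sum_{j\in\mathbb Z}(-1)^ja_j(\theta)\,H(j\Delta)=\int H\,\overline B\;d\nu_\theta\,,
\qquad
d\nu_\theta=\frac{\beta'(\theta)\sin\theta\cos\theta\;d\ell}
{2\pi|B'|\,\bigl[\cosh^2(\re u)-\sin^2\theta\bigr]}\,.
\label{eq:id}
\end{equation}
The measure $\nu_\theta$ is positive. Its total mass is found by choosing $H=B$ and using (ii), and
equals $\beta(\theta)-\sqrt k\sum_ja_j(\theta)$. Therefore, whenever $|H|\le1$,
\begin{equation}
\Bigl|H(i\theta)-\sum_{j\in\mathbb Z}(-1)^ja_j(\theta)\,H(j\Delta)\Bigr|
\le\beta(\theta)-\sqrt k\sum_{j\in\mathbb Z}a_j(\theta)\,.
\label{eq:ineq}
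\end{equation}
If $H$ is analytic only in the open strip, we apply this inequality to $H(\rho u)$ and let
$\rho\to1^-$.

Finally we multiply Eq.~(\ref{eq:ineq}) by $Mx^{-\alpha_0}$ and integrate over $0<x<x_0$. Since
$M\sqrt k=\epsilon$, the result is
\begin{equation}
\Bigl|T-\sum_{j\ge0}(-1)^jW_j\,x_j^{\alpha_0}g(x_j)\Bigr|\le D\,,\qquad
D=E(\epsilon)-\epsilon\sum_{j\ge0}W_j\,.
\label{eq:D}
\end{equation}
Replacing $g$ by $\hat g$ changes the sum by at most $\epsilon\sum_jW_j$. The total error is thus at
most $E(\epsilon)$, which completes the proof.

\subsection{The error and its statistical features}
\label{sec:stat}

The optimal error is given within a factor of two by an elementary integral,
\begin{equation}
\tfrac12J\le E(\epsilon)\le J\,,\qquad
J=M\int_0^{x_0}dx\,x^{-\alpha_0}\Bigl(\frac\epsilon M\Bigr)^{\omega(x)},\qquad
\omega=\frac2\pi\arcsin\frac1\zeta\,.
\label{eq:J}
\end{equation}
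As $\epsilon\to0$ with the other parameters fixed,
\begin{equation}
\ln\frac M{E(\epsilon)}=\bigl(1+o(1)\bigr)\,(1+\kappa)\,(\delta L)^{\frac1{1+\kappa}}
\Bigl(\frac1\varphi\ln\frac M\epsilon\Bigr)^{\frac\kappa{1+\kappa}}.
\label{eq:rate}
\end{equation}
Both statements are proved in Appendix~\ref{app:rate}. For $\varphi=\pi/2$ the right-hand side of
Eq.~(\ref{eq:rate}) is $2[(2/\pi)\,\delta L\ln(M/\epsilon)]^{1/2}$. We show there that this rate does
not improve if $g$ is restricted to the real Regge superpositions (\ref{eq:regge}). If the band is not
uniform, but lies between those given by $\epsilon_1$ and $\epsilon_2$, the optimal error lies between
$E(\epsilon_1)$ and $E(\epsilon_2)$. Equation~(\ref{eq:rate}) then still holds, provided
$\epsilon_2/\epsilon_1$ stays bounded.

In particular $E(\epsilon)\to0$, in contrast with Eq.~(\ref{eq:floor}). The nodes and weights depend on
$M$ only through $k$. For exact data Eq.~(\ref{eq:D}) therefore gives a form of the Bjorken sum which
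involves the measured region only, and holds whatever the value of $M$:
\begin{equation}
\Gamma=\int_{x_0}^1dx\,g(x)+\lim_{k\to0}\sum_{j\ge0}(-1)^jW_j\,x_j^{\alpha_0}\,g(x_j)\,.
\label{eq:exact}
\end{equation}
On the other hand, $E(\epsilon)$ decreases more slowly than any power of $\epsilon$. Asymptotically,
for $\varphi=\pi/2$, doubling $L$ is worth as much as squaring $\epsilon/M$.

For the full sum we take $\hat\Gamma=\int_{x_0}^1dx\,\hat g+\hat T$. Its error is at most
$E(\epsilon)+e$, where $e$ is the error on the measured integral. The functions $\pm B$ show that no
method can guarantee less than $E(\epsilon)-\epsilon\,x_R^\delta/\delta$. If $e=O(\epsilon)$, the ratio
of these two bounds tends to one, so $\hat\Gamma$ is asymptotically optimal as well.

Since $\hat\Gamma$ is linear in $\hat g$, it can be evaluated on each Monte Carlo replica, and the
replicas need not be continued below $x_0$. Suppose that $\hat g$ is unbiased and Gaussian in the
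measured region, with arbitrary known correlations, and that $k$ is fixed in advance. Then
$\hat\Gamma$ is Gaussian. Its standard deviation $\sigma$ is the one given by replicas with the same
covariance, and its bias is at most $D$ by Eq.~(\ref{eq:D}). For every $g\in\cR$ the interval
\begin{equation}
\hat\Gamma\pm(D+n\sigma)
\label{eq:ci}
\end{equation}
therefore contains $\Gamma$ with at least the probability of an $n$-sigma Gaussian interval. This is
the usual treatment of a bounded bias \cite{Donoho}. If $\hat g$ has an interpolation bias bounded by
$v(x)$, one adds $\int_{x_0}^1dx\,v+\sum_jW_jx_j^{\alpha_0}v(x_j)$ to $D$. Similarly, if the bars
(\ref{eq:bars}) hold jointly with a given probability, $[T_-,T_+]$ contains $T$ with at least that
probability.

The lower bound also survives for Gaussian data. Let the data be linear in $g$ on $x\ge x_0$, with
fixed covariance. Choose $\epsilon_c<M$ such that any change of $g$ in the window bounded by
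$\epsilon_cx^{-\alpha_0}$ moves the predictions by at most one unit of $\chi^2$. For independent
measurements of $h$ with errors $\sigma_i$ one can take $\epsilon_c=(\sum_i\sigma_i^{-2})^{-1/2}$. The
predictions of the two functions $\pm B$ built with $\epsilon_c$ are then at most two standard
deviations apart. Any test between them fails, for one of the two, with at least the probability of a
one-sided one-sigma fluctuation. An estimate of $T$ with error below $E(\epsilon_c)$ identifies the
correct sign, and so provides such a test. Every method is therefore wrong by at least
$E(\epsilon_c)$, for some $g\in\cR$, with probability larger than $15\%$.

\subsection{Extraction of couplings}
\label{sec:coupl}

Let $[\Gamma_-,\Gamma_+]$ be the interval for the sum obtained from Eq.~(\ref{eq:range}) or
Eq.~(\ref{eq:ci}). The allowed couplings are those for which
\begin{equation}
\Gamma_-\le\frac{g_A}6\,C(\alpha_s)+P\le\Gamma_+\,.
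\label{eq:region}
\end{equation}
This region inherits the coverage of the interval. Uncertainties on $P$ and on the truncation of $C$
have to be added separately. Since $|dC/d\alpha_s|\ge1/\pi$, an error $E$ on $T$ gives, at fixed $P$,
\begin{equation}
|\Delta g_A|=\frac{6E}C\quad\text{at fixed }\alpha_s\,,\qquad
|\Delta\alpha_s(Q^2)|\le\frac{6\pi E}{g_A}\quad\text{at fixed }g_A\,.
\end{equation}
Several scales can be combined by intersecting the regions (\ref{eq:region}), provided the input
errors hold jointly. This does not require the inversion of the correlation matrix of the moments,
whose instability restricted the fit of Ref.~\cite{DGP} to two values of $Q^2$.

Table~\ref{tab:E} shows the size of the optimal error for $x_R=0.1$ and $\alpha_0=1/2$. This intercept
lies above the double-logarithmic estimate $\alpha\simeq0.4$ \cite{BER}. The entries were evaluated by
hand with the three-point Gauss--Laguerre rule in the variable $\delta\ln(x_0/x)$, using the small-$k$
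forms of Appendix~\ref{app:ell}. They are illustrations, and their last digit is only indicative.

\begin{table}[ht]
\centering
\begin{tabular}{|c|ccc|ccc|}
\hline
&\multicolumn{3}{c|}{$\varphi=\pi/2$}&\multicolumn{3}{c|}{$\varphi=\pi/4$}\\
$x_0$&$E(0.1M)$&$E(0.01M)$&$E_{\rm match}$&$E(0.1M)$&$E(0.01M)$&$E_{\rm match}$\\
\hline
$10^{-2}$&0.31&0.14&0.25&0.48&0.30&0.45\\
$4\cdot10^{-3}$&0.27&0.10&0.20&0.41&0.24&0.37\\
$6\cdot10^{-4}$&0.22&0.07&0.15&0.33&0.16&0.27\\
\hline
\end{tabular}
\caption{The optimal error on $T$ in units of $E_0$, for two widths of the band. The floor
$E_{\rm match}$ of one-point matching refers to exact data, $\epsilon=0$.}
\label{tab:E}
\end{table}

Only a few nodes matter in practice. For $x_0=0.004$, $\varphi=\pi/2$ and $\epsilon=0.1M$ the sum rule
is
\begin{equation}
\hat T\simeq2\sqrt{x_0}\,\Bigl[1.07\,\sqrt{x}\,\hat g\big|_{x=0.004}
-0.156\,\sqrt{x}\,\hat g\big|_{x=0.030}+0.006\,\sqrt{x}\,\hat g\big|_{x=0.079}-\dots\Bigr]\,.
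\label{eq:example}
\end{equation}
As an example take $g=0.167\,x^{-0.42}(1-x)^{2.7}(1+3.4x)$. This is the shape fitted to COMPASS data
in Ref.~\cite{KMTK}, normalized here to $\Gamma=0.181$. It belongs to $\cR$ with $M=0.25$, because
$|h|\le0.167\cdot0.1^{0.08}\cdot1.1^{2.7}\cdot1.34<0.25$ for $\re y>0$. Its true small-$x$ contribution
is $T=0.0117$, and Eq.~(\ref{eq:example}) gives $0.0122$. Matching at $x_0$ with the central exponent
$b=0.2$ of Ref.~\cite{DGP} gives $0.0057$, and no exponent in the range used there gives more than
$0.0076$.

For the same $M$, the band $\epsilon=0.1M$ corresponds to about $20\%$ on $g$. The guaranteed error is
then $E\simeq0.008$, or $\Delta g_A\simeq0.06$. With $x_0=6\cdot10^{-4}$ and a band ten times narrower
it would be $E\simeq0.0008$ for $\varphi=\pi/2$ and $E\simeq0.002$ for $\varphi=\pi/4$, about $0.5\%$
and $1\%$ of the sum.

\section{Conclusions}
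\label{sec:conc}

We have replaced the small-$x$ model used in extractions from the Bjorken sum rule by the analyticity
condition (\ref{eq:hyp}), and solved the resulting problem exactly. Any set of error bars determines a
sharp interval for the unmeasured contribution. For a uniform band, an explicit alternating sum over
measured values of $g_1$ has the smallest possible worst-case error. This error has no floor, and its
rate of decrease is known with its constant. Because the sum is linear, the Monte Carlo propagation of
errors extends from the truncated moment to the full one, up to a bias with a proven bound.

The guarantees are conditional on $x_R$, $\alpha_0$, $\varphi$ and $M$, and on the faithfulness of the
errors in the measured region. Data can rule out a value of $M$ as too small. Without further input,
such as the sign of the Regge residues, they cannot bound it from above, so results should be quoted
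as a function of these parameters. The application to present data, and hence a numerical comparison
with the values of Refs.~\cite{DGP,COMPASS,Deur}, remains to be done.

The derivation uses only that the weight of the moment is positive below $x_0$. It therefore applies
also to other sum rules whose integrand satisfies (\ref{eq:hyp}).

\appendix

\section{Elliptic functions}
\label{app:ell}

We use the following standard facts \cite{DLMF}. The function $\cd v=\cn v/\dn v$, of modulus $k$, is
even. On the real axis it is real and bounded by $\cd0=1$. It has poles only where $\im v$ is an odd
multiple of $K'$, and it satisfies
\begin{gather}
\cd(v+2K)=-\cd v\,,\qquad\cd(v+iK')=\frac1{k\cd v}\,,\qquad
\cd(iv,k)=\frac1{\dn(v,k')}\,,\\
\frac d{dv}\cd v=-k'^2\,\frac{\sn v}{\dn^2v}\,,\qquad
\frac d{dv}\dn(v,k')=-k'^2\sn(v,k')\cn(v,k')\,.
\end{gather}
With $v=cu$ the closed strip is $|\im v|\le K'/2$, and contains no pole. For real $a$ the numbers
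$\cd(a\pm iK'/2)$ are complex conjugates with product $1/k$. Hence $|B|=1$ on the boundary, and (i)
follows from periodicity and the maximum principle. Property (ii) is immediate. The zeros of
$\sn/\dn^2$ are the points $2jK+inK'$ with integer $j$ and $n$, and only those with $n=0$ lie in the
strip. Near them $\sn v\simeq(-1)^j(v-2jK)$ and $\dn v\simeq1$, which gives (iii).

For small $k$ one has $c\simeq(2/\pi)\ln(2M/\epsilon)$ and $\Delta\simeq\pi/c$. At modulus $k'$ and
argument $c\theta$, one has $1/\dn\simeq\cosh c\theta$ and $\sn\cn/\dn^2\simeq\sinh c\theta$. These
approximations are used only for the numbers in Section~\ref{sec:coupl}.

\section{Size of the optimal error}
\label{app:rate}

We note that $\omega=1-2\theta/\pi$ and $E=M\int_0^{x_0}dx\,x^{-\alpha_0}\beta$. The three-lines theorem
for $B$ on $0\le\im u\le\pi/2$ gives $\beta\le(\epsilon/M)^\omega$. Conversely, Eq.~(\ref{eq:ineq})
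shows that $H(i\theta)\le\beta(\theta)$ whenever $|H|\le1$ in the strip and $|H|\le\epsilon/M$ on the
real axis. We choose $H=\cos\lambda u/\cosh(\lambda\pi/2)$, with $\cosh(\lambda\pi/2)=M/\epsilon$. Then
\begin{equation}
\beta(\theta)\ge\frac\epsilon M\cosh\lambda\theta
\ge\frac\epsilon{2M}\bigl(e^{\lambda\pi/2}\bigr)^{2\theta/\pi}
\ge\frac12\Bigl(\frac\epsilon M\Bigr)^\omega,
\end{equation}
which proves Eq.~(\ref{eq:J}).

With $\Lambda=\ln(M/\epsilon)$ we have $J=Mx_R^\delta\int_L^\infty dy\,e^{-\delta y-\Lambda\omega}$. The
exponent $\delta y+\Lambda\omega$ is at least $f(y)=\delta y+(2\Lambda/\pi)(L/y)^{1/\kappa}$. The
minimum of $f$ is at the point $y_*$ given by
\begin{equation}
\delta y_*=(\delta L)^{\frac1{1+\kappa}}(\Lambda/\varphi)^{\frac\kappa{1+\kappa}}\,,\qquad
f(y_*)=(1+\kappa)\,\delta y_*\,.
\end{equation}
For any $0<\eta<1$ we have $f(y)\ge\eta\,\delta y+(1-\eta)f(y_*)$, so the integral is at most
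$e^{-(1-\eta)f(y_*)}/(\eta\delta)$. Since $y_*\to\infty$, the exponent equals $(1+o(1))f(y_*)$ on the
interval $[y_*,y_*+1]$, which gives the matching lower bound. This proves Eq.~(\ref{eq:rate}).

Finally let $\varphi=\pi/2$ and $\eta>0$. Let $h_*$ be the function $MB$, written in the variable $y$
and built with $L+\eta$ in place of $L$, and define
\begin{equation}
\tilde h(y)=\frac{\eta^2}{2(y+\eta)^2}\,h_*(y+\eta)\,.
\end{equation}
Inverting the Laplace transform on the line $\re y=-\eta/2$ gives
$\tilde h(y)=\int_0^\infty d\tau\,w(\tau)e^{-\tau y}$, with $|w(\tau)|\le\frac12M\eta\,e^{-\eta\tau/2}$.
Hence $\pm x^{-\alpha_0}\tilde h$ are of the form (\ref{eq:regge}), with
$x_R^{\alpha_0}\int|d\mu|\le M$. Both are compatible with $\hat g=0$, since $|\tilde h|\le\epsilon$ on
$[0,L]$. The prefactor is only a power of $y_*$ near $y_*$, so their values of $|T|$ obey the lower
bound in Eq.~(\ref{eq:rate}) with $L$ replaced by $L+\eta$. As $\eta$ is arbitrary, the optimal rate
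for real Regge superpositions is the same as for $\cR$.

\begin{thebibliography}{99}
\bibitem{Bj} J.~D.~Bjorken, Phys. Rev. 148 (1966) 1467.
\bibitem{DGP} L.~Del Debbio, A.~Guffanti and A.~Piccione, \emph{The Bjorken sum rule with Monte Carlo
and Neural Network techniques}, arXiv:0907.2506.
\bibitem{COMPASS} C.~Adolph et al. (COMPASS), \emph{Final COMPASS results on the deuteron
spin-dependent structure function $g_1^d$ and the Bjorken sum rule}, arXiv:1612.00620.
\bibitem{Deur} A.~Deur et al., Phys. Rev. D 90 (2014) 012009, arXiv:1405.7854.
\bibitem{EIC} T.~Kutz et al., \emph{High precision measurements of $\alpha_s$ at the future EIC},
arXiv:2406.05591.
\bibitem{KMTK} D.~Kotlorz, S.~V.~Mikhailov, O.~V.~Teryaev and A.~Kotlorz, \emph{Cut moments approach in
the analysis of DIS data}, arXiv:1704.04253.
\bibitem{NNPDFpol} R.~D.~Ball et al. (NNPDF), \emph{Unbiased determination of polarized parton
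distributions and their uncertainties}, arXiv:1303.7236.
\bibitem{EKU} N.~Elmer, S.~Krippendorf and M.~Ubiali, \emph{Faithful uncertainties in ML-based inverse
problems: GPs, NNs and NTKs for the triplet PDF}, arXiv:2610.30239.
\bibitem{Ciulli} S.~Ciulli, Nuovo Cim. A 61 (1969) 787.
\bibitem{BJO} T.~Bergamaschi, W.~I.~Jay and P.~R.~Oare, \emph{Hadronic structure, conformal maps, and
analytic continuation}, arXiv:2305.16190.
\bibitem{Abbott} R.~Abbott, S.~Fields, W.~I.~Jay, P.~Oare and M.~Saccardi, \emph{The causal bootstrap},
arXiv:2605.20509.
\bibitem{KN} M.~G.~Krein and A.~A.~Nudelman, \emph{The Markov Moment Problem and Extremal Problems},
American Mathematical Society (1977).
\bibitem{OS} K.~Yu.~Osipenko and M.~I.~Stesin, \emph{On some problems of optimal recovery of analytic
and harmonic functions from inaccurate data}, Siberian Math. J. 34 (1993) 523.
\bibitem{Osipenko} K.~Yu.~Osipenko, \emph{On $n$-widths, optimal quadrature formulas, and optimal
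recovery of functions analytic in a strip}, Russian Acad. Sci. Izv. Math. 45 (1995) 55.
\bibitem{BG} H.~J.~Brown and Y.~Grabovsky, \emph{On feasibility of extrapolation of completely monotone
functions}, arXiv:2401.15178.
\bibitem{FM} S.~Forte and L.~Magnea, Phys. Lett. B 448 (1999) 295, hep-ph/9812479.
\bibitem{Vogt} A.~Vogt, Comput. Phys. Commun. 170 (2005) 65, hep-ph/0408244.
\bibitem{Bluemlein} J.~Bl\"umlein, Comput. Phys. Commun. 180 (2009) 2218, arXiv:0901.3106.
\bibitem{BCK} P.~A.~Baikov, K.~G.~Chetyrkin and J.~H.~K\"uhn, Phys. Rev. Lett. 104 (2010) 132004,
arXiv:1001.3606.
\bibitem{Donoho} D.~L.~Donoho, \emph{Statistical estimation and optimal recovery}, Ann. Statist. 22
(1994) 238.
\bibitem{BER} J.~Bartels, B.~I.~Ermolaev and M.~G.~Ryskin, Z. Phys. C 70 (1996) 273.
\bibitem{DLMF} F.~W.~J.~Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge
University Press (2010), Chapter 22.
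\end{thebibliography}

\end{document}
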